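# Duflo–Serganova functors of every rank on simple periplectic modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the composition factors of $DS_xL$, with multiplicities and parities, for every finite-dimensional simple $\mathfrak p(n)$-module $L$ and every odd $x$ with $x^2$ semisimple. We deduce the associated variety and the cohomological support variety of every simple module, and a sharp form of the Kac–Wakimoto theorem for $\mathfrak p(n)$.

## 1. Introduction

The Lie superalgebra $\mathfrak g=\mathfrak p(n)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ consists of the complex matrices $\left(\begin{smallmatrix}A&B\\C&-A^t\end{smallmatrix}\right)$ with $B$ symmetric and $C$ skew. The blocks $C,A,B$ have degrees $-1,0,1$. Let $\mathcal F_n$ be the category of finite-dimensional $\mathfrak g$-modules integrable over $GL_n$.

An odd element $x=(B,C)$ is *homological* if $x^2$ is semisimple. For such $x$, the Duflo–Serganova functor is $DS_xM=H(M^{x^2},x)$; see [GHSS]. Define the *type* $(r,s)$ and the *rank* $k$ of $x$ by
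$$r=\operatorname{rk}B-\operatorname{rk}BC,\qquad 2s=\operatorname{rk}C,\qquad k=r+2s.$$
If $x^2=0$, then $k$ is the matrix rank. The functor $DS_x$ maps $\mathcal F_n$ to $\mathcal F_{n-k}$ and preserves superdimension.

### Previous results

Entova-Aizenbud and Serganova [ES1] proved the Kac–Wakimoto conjecture for $\mathfrak p(n)$: modules in the blocks $\mathcal F_n^\kappa$ with $|\kappa|\ge2$ have superdimension zero. The strongest later result that I know is their paper [ES2]. It gives the composition factors of $DS_xL$ for $x$ of rank one, and a formula for $\operatorname{sdim}L$.

For $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$, rank one determines all ranks, because no cancellation occurs [HW, GH]. For $\mathfrak p(n)$ cancellation does occur, and iterating the rank-one formula gives only an upper bound and the supercharacter of $DS_xL$.

Boe and Kujawa [BK] computed the support varieties of Kac modules in type $P$. Drupieski and Kujawa [DK, §3.2] ask for a combinatorial method of computing the dimension of the support variety of a simple module in types $P$ and $Q$.

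### Notation

Up to the parity shift $\Pi$, the simple modules are the $L(\lambda)$ with $\lambda=(\lambda_1\le\dots\le\lambda_n)\in\mathbb Z^n$. The highest weight vector is even. The Borel subalgebra contains $\mathfrak g_{-1}$ and has even roots $\varepsilon_j-\varepsilon_i$ for $i<j$. The multiplicity $[M:L]$ counts both $L$ and $\Pi L$.

Put balls at the integers $\lambda_j+j-1$. Going from left to right, join each ball by a *cap* to the nearest unused empty position on its left. The remaining positions are *free*. We identify $\lambda$ with this diagram and write it as a word, using brackets for the ends of caps and $\circ$ for free positions. A cap joining adjacent positions is *small*.

We write $u<v$ if the right end of the cap $u$ is to the left of the right end of $v$. The *colour* of a cap with right end $j$ is $(-1)^j$. The module $L(\lambda)$ lies in $\mathcal F_n^\kappa$, where $\kappa$ is the sum of the colours [BDE].

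Nesting makes the caps into a forest whose roots are the outermost caps. An *upper set* is a set $U$ of caps closed under taking parents. The *size* $h(v)$ of $v\in U$ is the number of its descendants in $U$, including $v$. Call $v$ even or odd according to its size.

* $U$ is *good* if every cap in $U$ has at most one odd child in $U$. This is part of the definition of "worthy" in [ES2].
* $U$ is *admissible* if it is good and its odd roots, read from left to right, alternate in colour.

For good $U$, let $o(U)$ be the number of odd roots and $m(U)$ the number of even caps. Each even cap has exactly one odd child, and we call such a pair a *domino*. The dominoes and the odd roots partition $U$, so $|U|=2m(U)+o(U)$. Put
$$N(U)=\frac{m(U)!}{\prod_{v\in U\text{ even}}h(v)/2}.$$
By the hook formula for forests, $N(U)$ counts the orderings of the even caps in which ancestors come first. Finally, put
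$$f_r(U)=\begin{cases}2^{\lfloor o(U)/2\rfloor}N(U)&\text{if $U$ is admissible and }o(U)\le r,\\0&\text{otherwise.}\end{cases}$$
These notions apply to $\lambda$ by taking $U$ to be the set of all its caps.

### New results

**Theorem A.** Let $x\in\mathfrak p(n)$ be homological of type $(r,s)$, and let $\mu$ be a dominant weight of $\mathfrak p(n-r-2s)$. Then $[DS_xL(\lambda):L(\mu)]=0$ unless $\mu$ is obtained from $\lambda$ by erasing an upper set $U$ of caps. In that case
$$[DS_xL(\lambda):L(\mu)]=f_r(U).$$
Suppose this number is nonzero. If $o(U)\le1$, all these factors are $\Pi^zL(\mu)$, where
$$z=\#\{(u,w):u\in U,\ w\text{ a cap of }\mu,\ u<w\}.$$
If $o(U)\ge2$, half of them are $L(\mu)$ and half are $\Pi L(\mu)$.

For example, here is $\dim DS_xL(\lambda)$ for four modules in $\mathcal F_4^0$ and the three types of rank $4$. The last three modules all have superdimension zero.

| $\lambda$ | $(4,0)$ | $(2,1)$ | $(0,2)$ |
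|---|---|---|---|
| $(())(())$ | 2 | 2 | 2 |
| $(())()\circ()$ | 2 | 2 | 0 |
| $()\circ()\circ()\circ()$ | 4 | 0 | 0 |
| $()()\circ()()$ | 0 | 0 | 0 |

Working up from the small caps, call a cap *light* if it has no light child, and *heavy* otherwise. Let $a(\lambda)$ be the number of heavy caps. Let $\ell(\lambda)$ be the greatest length of a left-to-right sequence of light roots that alternate in colour.

**Theorem B.** For homological $x$ of type $(r,s)$,
$$DS_xL(\lambda)\neq0\iff s\le a(\lambda)\ \text{ and }\ r+2s\le2a(\lambda)+\ell(\lambda).$$
In particular, the associated variety $\{x:x^2=0,\ DS_xL(\lambda)\ne0\}$ equals
$$\{(B,C):BC=0,\ \operatorname{rk}C\le2a(\lambda),\ \operatorname{rk}B+\operatorname{rk}C\le2a(\lambda)+\ell(\lambda)\}.$$

**Corollary C.** For homological $x$ of rank $k$, the functor $DS_x$ vanishes on $\mathcal F_n^\kappa$ if and only if $k\ge n-|\kappa|+2$.

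The case $k=n$ implies the main theorem of [ES1].

**Corollary D.** The support variety $\mathcal V_{(\mathfrak g,\mathfrak g_0)}(L(\lambda))$ is an affine space of dimension $a(\lambda)$.

This answers the question of Drupieski and Kujawa for $\mathfrak p(n)$.

The use of translation functors to compute $DS_x$, and the appearance of forest factorials, go back to [HW] and [ES2]. The new steps are a reduction to the case $k=n$ that works for all $x$ (§3), and an exact determination of the cancellation in that case (§§5–7).

## 2. Tools

### Quoted results

Let $V_n=\mathbb C^{n|n}$. Let $V(\alpha)$ be the simple $\mathfrak{gl}_n$-module of highest weight $\alpha$.

**(F1)** [BDE, §§3.1, 3.4] The thin Kac module $\nabla(\alpha)=\operatorname{Coind}_{\mathfrak g_0+\mathfrak g_1}^{\mathfrak g}V(\alpha)$ is free over $U(\mathfrak g_{-1})$. It equals $L(\alpha)$ if the $\alpha_j$ are distinct.

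**(F2)** [ES2, Theorem 1] For $x$ of rank one, $DS_xL(\lambda)$ has one composition factor $\Pi^zL(\lambda-v)$ for each root $v$, and no others. Here $\lambda-v$ is obtained by erasing $v$, and $z$ is the number of caps $w>v$.

Up to parity, the translation functor $\Theta_i$ sends $M$ to the generalized $i$-eigenspace of the tensor Casimir $\Omega$ on $M\otimes V_n$. It is exact. The element $\Omega$ is built from bases of $\mathfrak p(n)$ and of its invariant complement in $\mathfrak{gl}(n|n)$ that are dual under the supertrace form.

The Temperley–Lieb operation $e_i$ on diagrams is defined as follows. If $i-1$ and $i$ are both free in $\nu$, or are joined to each other, then $e_i\nu$ is undefined. Otherwise, join them by a cap and join their former partners to each other. If only one of them had a partner, that partner becomes free.

**(F3)** $[\Theta_iL(\lambda):L(\nu)]$ is $1$ if $e_i\nu=\lambda$, and $0$ otherwise.

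By the adjunction $\Theta_{i+1}\dashv\Theta_i$, this is the rule for translating indecomposable projectives in [BDE, §7.2], written with caps. See [N, §5] for a diagrammatic treatment.

Explicitly, suppose $\lambda$ has a small cap at $(i-1,i)$. The diagrams $\nu$ with $e_i\nu=\lambda$ are obtained by the following replacements, in which $()$ is that cap and $X,Y$ are balanced bracket words:

1. $(X()Y)\to(X)(Y)$;
2. $\circ X()Y\circ\ \to\ (X)\circ Y\circ\ $ or $\ \circ X\circ(Y)$;
3. $(X)Y()\to(X(Y))$, or $()Y(X)\to((Y)X)$.

### Normal form and basic properties

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $\xi=(1,0)\in\mathfrak p(1)$ and $\eta(b)=(bI_2,J)\in\mathfrak p(2)$. Every homological element of type $(r,s)$ is $GL_n$-conjugate to
$$0_{n-k}\oplus\xi^{\oplus r}\oplus\eta(b_1)\oplus\dots\oplus\eta(b_s).\tag{1}$$
Indeed, $V_n$ is the orthogonal sum of $\ker x^2$ and $\operatorname{im}x^2$. On the kernel, put $C$ in normal form and diagonalize $B$, using $BC=0$. On the image, $C$ is a symplectic form, and we conjugate $BC$ into a Cartan subalgebra of its symplectic Lie algebra.

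We take $x$ in the form (1). Then $\mathfrak p(n-k)$, in the first $n-k$ coordinates, commutes with $x$ and acts on $DS_xM$.

**Lemma 1.**

(a) The group $K=SO(r)\times SO(2)^s$ fixes $x$ and acts trivially on $DS_xM$. Hence $DS_xM=H(M^S,x)$ for any torus $S$ with $SO(2)^s\subset S\subset K$.

(b) A short exact sequence $0\to M'\to M\to M''\to0$ gives a periodic exact sequence $\cdots\to DS_xM'\to DS_xM\to DS_xM''\to\Pi DS_xM'\to\cdots$.

(c) The supercharacter of $DS_xM$ is the restriction of that of $M$.

(d) $DS_x\Theta_i\cong\Theta_iDS_x$. If $k=n$, then $DS_x\Theta_i=0$.

*Proof.* (a) Every element of $\operatorname{Lie}K$ has the form $[x,\beta]$ with $\beta$ odd and commuting with $x^2$. Use $\beta=(0,C)$ for $\mathfrak{so}_r$ and $\beta=(I_2,0)$ in each $\eta$-block. Also $x^2\in\operatorname{Lie}SO(2)^s$.

Parts (b) and (c) hold because $x^2$ acts semisimply and $x$ is invertible on its nonzero eigenspaces.

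(d) For $x^2=0$ this is in [ES1]. In general, write $V_n=V_{n-k}\oplus V_k$. There is an $SO(2)^s$-invariant odd operator $\phi$ on $V_k$ with $x\phi+\phi x=1$. It is $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ on each $\xi$-block and $\left(\begin{smallmatrix}0&J^{-1}\\0&0\end{smallmatrix}\right)$ on each $\eta$-block. Thus $DS_x(M\otimes V_k)=0$, and $DS_x(M\otimes V_n)=DS_xM\otimes V_{n-k}$.

The component of $\Omega$ from $M\otimes V_{n-k}$ to itself is the tensor Casimir of $\mathfrak p(n-k)$. Taking generalized eigenspaces proves (d). ∎

Let $h_p=E_{11}+\dots+E_{pp}\in\mathfrak{gl}_n$.

**Lemma 2.** The least eigenvalue of $h_p$ on $L(\lambda)$ is $\lambda_1+\dots+\lambda_p$. Its eigenspace is $V(\lambda_1,\dots,\lambda_p)\boxtimes L(\lambda_{p+1},\dots,\lambda_n)$ as a module over $\mathfrak{gl}_p\oplus\mathfrak p(n-p)$.

*Proof.* Grade $\mathfrak g$ by $\operatorname{ad}h_p$. The part of degree zero is $\mathfrak{gl}_p\oplus\mathfrak p(n-p)$, and the negative part kills the highest weight vector. By PBW, that vector lies in the lowest eigenspace. This eigenspace is simple over the part of degree zero, because $L(\lambda)$ is simple. ∎

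## 3. Reduction to full rank

If $c$ is a small cap of $\lambda$, define $\lambda/c$ by deleting its two letters and moving both remaining halves of the word one step inward. This deletes a leaf of the forest and reverses all colours.

Write $\mu\subset\lambda$ if every cap of $\mu$ is a cap of $\lambda$. Equivalently, $\mu$ is obtained by erasing an upper set $U$. In this case, deleting the caps of $\mu$ one at a time as above gives a diagram $\lambda/\mu$. Its forest is $U$, with the same colours up to a common sign. Hence $f_r(\lambda/\mu)=f_r(U)$.

For a weight $\nu$ of $\mathfrak p(k)$, put $d_x(\nu)=\dim DS_xL(\nu)$, regarding $x$ as an element of $\mathfrak p(k)$.

**Proposition 3.** $[DS_xL(\lambda):L(\mu)]$ equals $d_x(\lambda/\mu)$ if $\mu\subset\lambda$, and is zero otherwise.

*Proof.* Denote the multiplicity by $[\lambda:\mu]$. We use induction on $n-k$. The case $n=k$ is trivial.

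If a diagram has the cap $(i,i+1)$, then $e_i$ interchanges that subword $()$ with the letter on its left. This is a bijection from diagrams with the cap $(i,i+1)$ to diagrams with the cap $(i-1,i)$. By (F3), $\Theta_iL(\mu)\ne0$ exactly when $\mu$ has the cap $(i-1,i)$. Exactness of $\Theta_i$ and Lemma 1(d) therefore give, as in [ES2],
$$[\lambda:\mu]\ne0\ \Longrightarrow\ \text{every small cap of $\mu$ is a cap of $\lambda$}.\tag{2}$$

Choose a small cap $c=(i,i+1)$ of $\mu$. By (2), we may assume that it is also a cap of $\lambda$. By (F3) and Lemma 1(d),
$$[e_i\lambda:e_i\mu]=[\Theta_iDS_xL(e_i\lambda):L(\mu)]=[DS_x\Theta_iL(e_i\lambda):L(\mu)].$$
The factors of $\Theta_iL(e_i\lambda)$ are the $L(\nu)$ with $e_i\nu=e_i\lambda$. Among these, only $\nu=\lambda$ has the cap $c$. By (2) and Lemma 1(b),
$$[e_i\lambda:e_i\mu]=[\lambda:\mu].$$

We may therefore slide $c$ to the left of all other caps in both diagrams without changing the multiplicity. The two resulting weights have the same first coordinate $t$.

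Take the $t$-eigenspace of $E_{11}$. This is an exact functor commuting with $DS_x$. By Lemma 2, it sends the two simple modules to $L(\lambda/c)$ and $L(\mu/c)$.

Since $t$ is the least eigenvalue of $E_{11}$, every factor $L(\nu)$ of the cohomology has $\nu_1\ge t$. The functor kills those with $\nu_1>t$, and sends those with $\nu_1=t$ to $L(\nu_2,\nu_3,\dots)$. Hence
$$[\lambda:\mu]=[\lambda/c:\mu/c].$$
Finally, $\mu\subset\lambda$ if and only if $\mu/c\subset\lambda/c$, so induction applies. ∎

## 4. The signed multiplicity

Consider orderings $u_1,\dots,u_k$ of an upper set $U$ in which ancestors come first. Group the terms into pairs $(u_{k-1},u_k),(u_{k-3},u_{k-2}),\dots$, leaving $u_1$ alone if $k$ is odd. Call the ordering *paired* if each pair consists of a parent and its child.

**Lemma 4.** The number of paired orderings is $N(U)$ if $U$ is good and $o(U)\le1$, and zero otherwise. If erasing $U$ from $\lambda$ gives $\mu$, then $(-1)^z$ times this number equals the number of factors $L(\mu)$ minus the number of factors $\Pi L(\mu)$ in $DS_xL(\lambda)$.

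*Proof.* In a paired ordering, a non-root cap is odd exactly when it is paired with its parent. Thus $U$ is good, the pairs are its dominoes, and $o(U)\le1$. Conversely, for such $U$, paired orderings correspond to orderings of the even caps with ancestors first. This proves the first assertion.

The supercharacters of the $L(\mu)$ are linearly independent. By Lemma 1(c) and $k$ applications of (F2), the signed multiplicity is
$$(-1)^z\sum(-1)^{\#\{i<j\,:\,u_i<u_j\}},$$
summed over all orderings with ancestors first. We apply the standard domino involution: interchange the members of the first pair whose two caps are not nested. This reverses the sign, so only paired orderings remain.

Each paired ordering contributes $+1$ to the sum. A single domino contributes nothing to the exponent. The intervals spanned by the right ends of two dominoes are disjoint or nested, so together they contribute $0$, $2$ or $4$. If there is an odd root, an even number of caps of $U$ lie to its right. ∎

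By Proposition 3 and Lemma 4, Theorem A reduces to the equality
$$d_x(\lambda)=f_r(\lambda)\qquad\text{when }n=r+2s.\tag{3}$$
In §§5–7 we assume $n=r+2s$. Note that $o(\lambda)\equiv r\pmod2$ for good $\lambda$.

## 5. Moves on good diagrams

An *even word* is a possibly empty concatenation of good trees of even size. The letters $P,Q,R,E$ denote even words. A good odd tree has the form $(P)$, and a good even tree has the form $(E(Q)R)$.

Let $\sim$ be the equivalence relation on good diagrams generated by the following replacements of subwords and the mirror image of the first:
$$((Q)R)(P)\ \longleftrightarrow\ ((Q(R))P),\tag{M1}$$
$$(P)\circ Q\,\circ\ \longleftrightarrow\ \circ\,P\circ(Q).\tag{M2}$$
These moves preserve goodness, the multiset of sizes of even caps, and the sequence of colours of odd roots. Hence they preserve $o$, $N$ and $f_r$.

If $r\ge1$, let $\sigma\in GL_n$ be the reflection in the coordinate of one $\xi$-block. It fixes $x$. By Lemma 1(a), its action on $DS_x$ does not depend on the block chosen.

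**Lemma 5.** Suppose that $d_x(\nu)=0$ for all $\nu$ that are not good.

(a) If $\lambda$ contains a subword $(P)(Q)$, then $d_x(\lambda)=0$.

(b) If $\lambda\sim\nu$, then $DS_xL(\lambda)\cong DS_xL(\nu)$ as ungraded spaces. For $r\ge1$ the isomorphism commutes with $\sigma$.

*Proof.* Apply (F3) at the displayed small cap of a diagram containing one of
$$(P()Q),\qquad((Q)R()P),\qquad\circ\,P()Q\,\circ.$$
In a replacement of the third kind, suppose that $(X)$ and $Y$ both have even size. Then $X$ contains an odd tree and $(Y)$ is odd, so the result is not good. The remaining composition factors are, respectively:

* the diagram containing $(P)(Q)$;
* the two sides of (M1);
* the two sides of (M2).

Since $DS_x\Theta_i=0$, Lemma 1(b) proves (a). In the other two cases, choose a submodule containing exactly one of the two remaining factors. The connecting map gives the isomorphism in (b), and it commutes with $\sigma$. The mirror image of (M1) is treated in the same way. ∎

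**Lemma 6.** Let $\lambda$ be good, and put $o=o(\lambda)$.

(a) If $\lambda$ is not admissible, it is equivalent to a diagram containing a subword $(P)(Q)$.

(b) If $o=1$, it is equivalent to a diagram whose even roots all have the colour opposite to that of the odd root.

(c) If $o\ge2$, it is equivalent to a diagram whose first and last roots are odd.

(d) It is equivalent to a diagram whose first $o$ roots are small caps.

*Proof.* First we show that an odd tree can absorb an adjacent even tree $T$. That is, inside any good diagram,
$$T(P)\sim(T'P)$$
for some good even tree $T'$ of the same size. Write $T=(E(Q)R)$. By induction on size, $(Q)$ can absorb the trees of $E$ one at a time. This turns $T$ into $((E'Q)R)$, and (M1) then applies. The mirror statement also holds.

It follows that an odd root can move to the right past any two consecutive free positions, provided no other odd root intervenes:
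$$(P)E\circ Q\,\circ\ \sim\ (P')\circ Q\,\circ\ \sim\ \circ\,P'\circ(Q).\tag{4}$$
Its colour does not change. The roots it leaves behind were its children, so they have the opposite colour. If there is no odd root to its right, repeating (4) turns it into a small cap arbitrarily far to the right of all other caps. The same statements hold for moving left.

(a) Two consecutive odd roots have the same colour, so an even number of free positions lie between them. Apply (4) until none remain. Then absorb the even trees between the two roots.

(b) Move the odd root to the far left and then to the far right.

(c) Move the first odd root to the far left and the last to the far right.

(d) Move the odd roots to the far left in order. Those already moved can always be moved further left to make room for the next. ∎

## 6. The upper bound

**Proposition 7.** $d_x(\lambda)\le f_r(\lambda)$.

*Proof.* First suppose that all $b_j=0$ in (1), and write $d_{r,s}$ for $d_x$.

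Split the blocks of $x$ into two groups, so that $x=x'+x''$. Suitable diagonal matrices grade $L(\lambda)$ as a finite double complex with differentials $x'$ and $x''$. Its spectral sequence and Lemma 1(b) give
$$d_x(\lambda)\le\dim DS_{x''}DS_{x'}L(\lambda)\le\sum_\mu[DS_{x'}L(\lambda):L(\mu)]\,d_{x''}(\mu).\tag{5}$$
We use induction on $r$.

**The case $r=0$.** For $n=2$, the diagram $(())$ corresponds to a one-dimensional module, so $d_{0,1}=1$. A diagram with two roots has $d_{0,1}=0$ by (F1).

By Proposition 3, the factors of $DS_{\eta(0)}L(\lambda)$ in any rank are therefore obtained by erasing a root and one of its children. Each occurs once. Iterating (5) bounds $d_{0,s}(\lambda)$ by the number of paired orderings, which is $f_0(\lambda)$ by Lemma 4.

**The inductive step.** For $r\ge1$, let $d^\pm_{r,s}(\lambda)$ be the dimensions of the two eigenspaces of $\sigma$. By (F2) and (5),
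$$d_{r,s}(\lambda)\le\sum_{v\text{ a root}}d_{r-1,s}(\lambda-v).\tag{6}$$
For $r\ge2$, choose $\sigma$ in a block of $x''$. It acts on the double complex, so (6) also holds for $d^+$ and for $d^-$ separately.

If $r$ is odd, then $-I_n\in\sigma K$. The element $-I_n$ acts on $L(\lambda)$ by $(-1)^{|\lambda|}$, where $|\lambda|=\sum\lambda_j$. Hence
$$\text{for odd $r$, the reflection $\sigma$ acts on $DS_xL(\lambda)$ by }(-1)^{|\lambda|}.\tag{7}$$
Along with the proposition, we prove the refinement
$$d_{r,s}^\pm(\lambda)\le\tfrac12f_r(\lambda)\quad\text{if $r\ge2$ is even, $\lambda$ is good and }o(\lambda)\ge2.\tag{8}$$

Suppose first that $\lambda$ is not good, so that some cap $w$ has two odd children. If $v\ne w$, then $\lambda-v$ is not good. If $v=w$, then $\lambda-v$ has two consecutive odd roots of the same colour, because all children of a cap have the same colour. Thus every term of (6) vanishes.

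Lemma 5 now applies to $x$. Together with Lemma 6(a), it gives $d_{r,s}(\lambda)=0$ for every non-admissible $\lambda$.

Let $\lambda$ be admissible, and write $o=o(\lambda)$ and $N=N(\lambda)$. Erasing an odd root lowers $o$ by one and preserves $N$. Erasing an even root $v$ raises $o$ by one, and the new odd root has the colour opposite to that of $v$. In particular, (6) vanishes if $o>r$. Assume $o\le r$.

*Case $o=0$.* Here (6) gives $d_{r,s}(\lambda)\le\sum_vN(\lambda-v)$. This sum equals $N$, as we see by sorting the orderings of the even caps by their first term.

*Case $o=1$.* Replace $\lambda$ by a diagram as in Lemma 6(b). Erasing an even root then produces two odd roots of the same colour. Only the odd root contributes to (6), so $d_{r,s}(\lambda)\le N$.

*Case $o\ge2$.* Replace $\lambda$ by a diagram as in Lemma 6(c), with first root $v$ and last root $w$. Erasing any other root inserts or deletes an interior term of an alternating sequence of colours, which destroys admissibility. Hence
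$$d^\pm_{r,s}(\lambda)\le d^\pm_{r-1,s}(\lambda-v)+d^\pm_{r-1,s}(\lambda-w).\tag{9}$$

If $o$ is even, then $v$ and $w$ have opposite colours, so $|\lambda-v|$ and $|\lambda-w|$ have opposite parities. By (7), for each sign at most one term on the right of (9) is nonzero. Thus $d^\pm_{r,s}(\lambda)\le2^{o/2-1}N$. This proves both (8) and the required bound.

If $o$ is odd, then by (7) only one sign occurs on the left of (9). By (8) for $r-1$, each term on the right is at most $2^{(o-3)/2}N$. Thus $d_{r,s}(\lambda)\le2^{(o-1)/2}N$. This completes the induction.

**General $b_j$.** Let $x(t)$ be obtained from $x$ by replacing each $b_j$ with $t^2b_j$. For $t\ne0$, it is conjugate to $tx$. The $x(t)$ form a family of differentials on the fixed space $L(\lambda)^{SO(2)^s}$. Lemma 1(a) and upper semicontinuity of cohomology give $d_x(\lambda)\le d_{r,s}(\lambda)$. ∎

In particular, Lemma 5 now applies to every homological $x$ of full rank.

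## 7. The lower bound

**Lemma 8.** Let $\alpha_1<\dots<\alpha_p$ be integers of the same parity. Then $d_{\xi^{\oplus p}}(\alpha)=2^{\lfloor p/2\rfloor}$.

*Proof.* Work in $\mathfrak g=\mathfrak p(p)$, with $x=\xi^{\oplus p}=(I_p,0)$. By (F1),
$$L(\alpha)=\nabla(\alpha)=\operatorname{Hom}(\Lambda\mathfrak g_{-1},V(\alpha)).$$
The map $c\mapsto\bar c=[x,c]$ identifies $\mathfrak g_{-1}$ with $\mathfrak{so}_p\subset\mathfrak g_0$. Write $\{\,,\}$ for the resulting Lie bracket on $\mathfrak g_{-1}$. In $U(\mathfrak g)$ we have
$$[x,c_0\cdots c_q]=\sum_i(-1)^i\bar c_i\,c_0\cdots\widehat{c_i}\cdots c_q+\sum_{i<j}(-1)^{i+j}\{c_i,c_j\}\,c_0\cdots\widehat{c_i}\cdots\widehat{c_j}\cdots c_q.$$
So $x$ acts as the Chevalley–Eilenberg differential, up to a sign in each degree. Since $\mathfrak{so}_p$ is reductive and acts semisimply,
$$DS_xL(\alpha)=H^*(\mathfrak{so}_p,V(\alpha))=H^*(\mathfrak{so}_p)\otimes V(\alpha)^{\mathfrak{so}_p}.$$
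The first factor is an exterior algebra on $\lfloor p/2\rfloor$ generators. The second is one-dimensional by the Cartan–Helgason theorem for $SL_p/SO_p$, because all differences $\alpha_i-\alpha_j$ are even. ∎

*Proof of Theorem A.* We prove (3). By Proposition 7, it remains to show that $d_x(\lambda)\ge f_r(\lambda)$ for admissible $\lambda$ with $o=o(\lambda)\le r$.

If $o\le1$, this follows from Lemma 4. In particular, Theorem A is now proved, for every $n$, for all homological elements with $r=0$.

Let $o\ge2$, and put $m=m(\lambda)$, $N=N(\lambda)$ and $L=L(\lambda)$. Then $r=o+2(m-s)$. By Lemmas 5 and 6(d), we may assume that the first $o$ roots of $\lambda$ are small caps. Set
$$\alpha=(\lambda_1,\dots,\lambda_o),\qquad\beta=(\lambda_{o+1},\dots,\lambda_n).$$
The first $o$ balls are pairwise non-adjacent and alternate in colour, so $\alpha$ satisfies the hypothesis of Lemma 8. The diagram of $\beta$ is a translate of the remaining even trees, so $N(\beta)=N$.

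**Deforming $x$.** Consider $x_t=\xi^{\oplus o}\oplus y_t$, where
$$y_t=(I_2,tJ)^{\oplus(m-s)}\oplus\eta(b_1)\oplus\dots\oplus\eta(b_s)\in\mathfrak p(2m).$$
Then $x_0=x$. For $t\ne0$, a scalar matrix conjugates $(I_2,tJ)$ to $\eta(t)$, so $y_t$ is homological of type $(0,m)$.

Let $S=SO(2)^m$. By Lemma 1(a), $DS_{x_t}L=H(L^S,x_t)$ for every $t$, including $t=0$. By semicontinuity, we can fix $t\ne0$ with $d_x(\lambda)\ge d_{x_t}(\lambda)$. Write $y=y_t$.

**Comparing with a product.** By Lemma 2, the lowest $h_o$-eigenspace of $L$ is $V(\alpha)\boxtimes L(\beta)$. The projection onto it is equivariant for $(\mathfrak{gl}_o+\mathfrak p(o)_1)\oplus\mathfrak p(2m)$, where $\mathfrak p(o)_1$ acts by zero on the target. Frobenius reciprocity gives a homomorphism of $\mathfrak p(o)\oplus\mathfrak p(2m)$-modules
$$\Phi:L\longrightarrow\nabla(\alpha)\boxtimes L(\beta)=L(\alpha)\boxtimes L(\beta).$$
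It is an isomorphism on the lowest $h_o$-eigenspaces. Hence
$$DS_y\Phi:DS_yL\longrightarrow L(\alpha)\otimes DS_yL(\beta)$$
is an isomorphism on the $h_o$-eigenspaces of eigenvalue $|\alpha|$. That eigenspace generates the target over $\mathfrak p(o)$, so $DS_y\Phi$ is surjective.

Now apply Theorem A to $y$. The target has length $N(\beta)=N$. The only upper set of $\lambda$ with $2m$ caps and no odd root is the complement of the first $o$ caps. So the source also has length $N$, and $DS_y\Phi$ is an isomorphism.

Filter the $S$-invariants of the source and target of $\Phi$ by the eigenvalues of $h_o$. The operator $y$ preserves these eigenvalues, and $\xi^{\oplus o}$ raises them. The filtrations are finite, and $\Phi$ induces an isomorphism on the cohomology of the associated graded complexes. It therefore induces an isomorphism on $x_t$-cohomology. The Künneth formula and Lemma 8 give
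$$d_x(\lambda)\ge d_{x_t}(\lambda)=d_{\xi^{\oplus o}}(\alpha)\,d_y(\beta)=2^{\lfloor o/2\rfloor}N.$$
This proves (3). ∎

## 8. Varieties and blocks

*Proof of Theorem B.* Write $a=a(\lambda)$, $\ell=\ell(\lambda)$ and $k=r+2s$. By Theorem A, $DS_xL(\lambda)\ne0$ exactly when there is an admissible upper set $U$ with $|U|=k$ and $o(U)\le r$. The last condition is equivalent to $m(U)\ge s$.

Consider any rooted tree, with root $v$. Let $t(v)$ be its number of heavy vertices. Put $\epsilon(v)=1$ if $v$ is light and $\epsilon(v)=-1$ if $v$ is heavy.

*Claim.* The largest even size of a good upper set in this tree is $2t(v)$. The largest odd size is $2t(v)+\epsilon(v)$.

The claim is clear for a leaf. Otherwise, put $t'=\sum_ct(c)$, summed over the children $c$ of $v$. An odd good upper set consists of $v$ and an even good upper set in the tree of each child. By induction, its largest size is $1+2t'$. A nonempty even good upper set uses an odd one for exactly one child, so its largest size is $1+2t'+\max_c\epsilon(c)$. If $v$ is light, then $t(v)=t'$ and $\max_c\epsilon(c)=-1$. If $v$ is heavy, then $t(v)=t'+1$ and $\max_c\epsilon(c)=1$. This proves the claim.

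*Necessity.* For admissible $U$, the claim gives
$$m(U)\le a,\qquad|U|\le2a+\sum_{v\text{ an odd root of }U}\epsilon(v).$$
Suppose that $p$ of these odd roots are light in $\lambda$, and that their colours form $q$ maximal constant runs. Then $q\le\ell$. Since the odd roots of $U$ alternate, a heavy one lies between any two successive light ones of the same colour. So at least $p-q$ of them are heavy, and the sum is at most $q$. Hence $s\le a$ and $k\le2a+\ell$.

*Sufficiency.* Assume $s\le a$ and $k\le2a+\ell$.

If $k\ge2a$, choose $k-2a$ light roots of alternating colours. Take a largest odd good upper set in each of their trees, and a largest even one in every other tree. The union is admissible, has size $k$, and has $m=a\ge s$.

If $k<2a$, start with a good upper set of size $2a$ with no odd root. Truncating a paired ordering gives such sets of every smaller even size. This settles even $k$.

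For odd $k$, take such a set of size $k+1$, and let $T$ be one of its trees. The claim, applied to $T$ itself, shows that $T$ has a good upper set of size $|T|-1$. Replacing $T$ by it gives a good upper set of size $k$ with $o=1\le r$. ∎

*Proof of Corollary C.* Put $t=(n-|\kappa|)/2$. This is the number of caps of the less frequent colour in any weight of the block. The two caps of a domino have opposite colours, so an admissible set of size $k$ contains at least $\lfloor k/2\rfloor$ caps of each colour. Hence, if $k\ge2t+2$, the functor $DS_x$ kills all simple modules of the block. By Lemma 1(b), it kills the whole block.

Conversely, let $\lambda$ consist of $t$ trees $(())$ and $|\kappa|$ small roots whose colour is the sign of $\kappa$. Then $a(\lambda)=t$ and $2a(\lambda)+\ell(\lambda)=\min(n,2t+1)$. If $k\le2t+1$, then $s\le t$, and Theorem B gives $DS_xL(\lambda)\ne0$. ∎

*Proof of Corollary D.* Put $L=L(\lambda)$ and $\mathcal R=\mathbb C[\mathfrak g_{\bar1}]^{GL_n}$. The support variety is the zero set of the annihilator in $\mathcal R$ of $H^*(\mathfrak g,\mathfrak g_0;\operatorname{End}L)$; see [DK, §3.1]. The relative cochains are the equivariant polynomial maps $F:\mathfrak g_{\bar1}\to\operatorname{End}L$, with differential $(dF)(x)=[x,F(x)]$. The annihilator consists of those $g\in\mathcal R$ for which $g\cdot\mathrm{id}$ is a coboundary.

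We claim that the support variety is the image in $\operatorname{Spec}\mathcal R$ of the homological elements $x$ with $DS_xL\ne0$. This is a version of the rank variety description surveyed in [DK], and we give a direct proof.

Let $x$ be homological. Suppose $g\cdot\mathrm{id}=dF$, with $F$ odd-valued and $g(x)\ne0$. By equivariance, $F(x)$ commutes with $x^2$. So $F(x)/g(x)$ is a contracting homotopy, and $DS_xL=0$. This proves one inclusion.

For the other, represent a point of $\operatorname{Spec}\mathcal R$ by an element $x$ with closed orbit. Its stabilizer $H$ is reductive by Matsushima's theorem. The element $x^2$ is central in $\operatorname{Lie}H$, so $x$ is homological.

Suppose $DS_xL=0$. Then $[x,\phi]=\mathrm{id}$ for some odd $\phi\in\operatorname{End}L$, and by averaging we may take $\phi$ to be $H$-invariant. Since the orbit is closed and $GL_n$ is reductive, there is an odd-valued cochain $F$ with $F(x)=\phi$. Put $u=dF$. By Cayley–Hamilton, there is a polynomial $p$ with coefficients in $\mathcal R$ such that
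$$\det(u)\cdot\mathrm{id}=u\,p(u)=d(F\,p(u)).$$
Since $\det u(x)=1$, the point lies outside the support variety. This proves the claim.

By the first fundamental theorem of invariant theory, $\mathcal R$ is generated by the traces of powers of $BC$. It is therefore generated by the coefficients $c_1,\dots,c_{\lfloor n/2\rfloor}$ of
$$\det(\zeta-BC)=\zeta^n+c_1\zeta^{n-2}+c_2\zeta^{n-4}+\cdots.$$
On the element (1), $c_j$ is the $j$-th elementary symmetric function of $b_1^2,\dots,b_s^2$. In particular, the $c_j$ are algebraically independent.

By Theorem B, $DS_xL\ne0$ forces $s\le a(\lambda)$, and it holds for every $x$ of type $(0,a(\lambda))$. Hence the support variety is $\{c_j=0\text{ for all }j>a(\lambda)\}\cong\mathbb A^{a(\lambda)}$. ∎
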